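\documentclass{article}
\usepackage{amsmath, amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\title{The cost of finding a path through a maze with many paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider mazes made of any number of star graphs, joined in any pattern, with any number of paths from START to END. Let $C$ be the commute time of the maze and $C_0$ that of the smaller graph describing how the stars are joined. A path can be found with $O(\sqrt{CC_0})$ quantum queries, and we prove that in the worst case no quantum algorithm improves on this by more than a factor $O(\log^2 C_0)$. It follows that on general graphs finding a path requires $\Omega(C/\log^2C)$ quantum queries, nearly the cost of a classical random walk, although a quantum walk detects a path in $O(\sqrt{C})$ steps.
\end{abstract}

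\section{Introduction}
A quantum walk can often search a graph in the square root of the time taken by a random walk. This was first seen for symmetric graphs such as the hypercube \cite{shenvi}. Belovs proved a general version, in which a quantum walk decides whether one vertex can be reached from another in a number of steps of the order of the square root of their commute time \cite{belovs}. The commute time is proportional to the number of edges multiplied by the effective resistance between the two vertices \cite{chandra}, so the presence of many paths makes this test faster.

One can also ask for the path itself. Scattering walks \cite{scattering} have been used to find the unique path through a chain of stars \cite{reitzner} and through a tree \cite{koch}. Hillery then treated chains of two and three stars that contain several paths, and showed that the quadratic speedup survives the resulting cycles \cite{hillery}. For general graphs, an edge lying on a path can be sampled at about the cost of detection \cite{jeffery}, and whole paths can be found quickly under additional assumptions \cite{jeffery,wesolowski}. These papers ask whether finding can be as cheap as detecting. For the welded trees of \cite{childs} it was recently proved that it cannot \cite{miloschewsky,carolan,duality}. If the trees have height $n$, the exit is reached in time polynomial in $n$, while a path takes $\tilde\Theta(2^{n/3})$ queries \cite{duality}. The commute time of that graph is of order $2^n$, however, so this result is compatible with a path always being found within Belovs' bound.

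Here we treat arbitrary mazes of stars. Two commute times matter: $C$, that of the whole maze, and $C_0\le C$, that of the graph of connections between the stars. We will show that the worst-case cost of finding a path is their geometric mean, $\sqrt{CC_0}$, up to a factor $\log^2C_0$. The mazes of \cite{hillery} have $C_0=O(1)$, and the speedup is quadratic. As $C_0$ grows the speedup shrinks, and for $C_0\approx C$ at most a polylogarithmic gain over the random walk remains. In particular, Belovs' bound does not extend to finding paths, and no bound $C^{1-\delta}$ with $\delta>0$ holds.

The algorithm is a simple combination of known tools, and most of the paper is devoted to the lower bound. It uses Zhandry's method of recording queries \cite{zhandry}, in its form for product distributions \cite{hamoudi}, and it treats a query as a Hamiltonian evolution \cite{farhi}. The plan of keeping the record close to a subspace that contains no path comes from the work on welded trees \cite{duality}, where recorded trees are also cut at the middle of the graph. Our maze, our subspace and our estimates are different, and we use no result of that work.

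\section{Any number of stars}
A maze consists of finitely many stars, two of which are called START and END. Star $v$ has $N_v$ spokes. The outer vertex of a spoke is either a dead end or is shared with one spoke of another star, in which case the two spokes form a \emph{door}. The names of the stars and the numbers $N_v$ are known, and the doors are not. A query, which can be made in superposition, takes a spoke and adds to an answer register the name of the other spoke of its door, or a symbol for a dead end. A step of the scattering walk costs $O(1)$ queries. The task is to list the stars along some path from START to END. In \cite{hillery} the two ends are marked outer vertices of the first and last stars; locating such a vertex takes one further Grover search.

The \emph{skeleton} of the maze is the multigraph with a vertex for each star and an edge for each door. We assume that it is connected. Let $d_v$ be the number of doors of star $v$, and let $R$ be the effective resistance between START and END when each edge of the skeleton is a unit resistor. Define
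\begin{equation}
C_0=R\sum_v d_v ,\qquad C=R\sum_v N_v .
\end{equation}
By \cite{chandra}, $C_0$ is the commute time between START and END in the skeleton, and $4C$ is the commute time in the maze itself. A classical random walk therefore finds a path with $O(C)$ queries on average.

To do better, we run a random walk on the skeleton and use a quantum search to take each step. On a single star, let the dead ends reflect with phase $1$ and the doors with phase $-1$. Two steps of the scattering walk are then one Grover iteration. The search of \cite{boyer} finds a door with an expected number $O(\sqrt{N_v/d_v})$ of queries without knowing $d_v$, and by symmetry that door is uniformly distributed. We go through it and repeat until END is reached, and then erase the loops from our route.

The expected number of departures from $v$ is $d_vV_v$, where $V$ is the potential of a unit current from START to END, with END grounded \cite[Ch.~2]{lyons}. Since $0\le V_v\le R$, the expected number of queries is at most a constant times
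\begin{equation}\label{upper}
\sum_v d_vR\sqrt{\frac{N_v}{d_v}}\;\le\; R\Big(\sum_v N_v\Big)^{1/2}\Big(\sum_v d_v\Big)^{1/2}=\sqrt{CC_0}.
\end{equation}
For a chain of two or three stars with $N$ spokes each and $j$ doors between neighbours, $C_0\le 8$ and $C\le 6N/j$. A complete path then costs $O(\sqrt{N/j})$ queries, which recovers the speedup of \cite{hillery}.

Our main result is that (\ref{upper}) is essentially optimal throughout the range of the two parameters.

\medskip\noindent\textbf{Theorem.} \emph{Let $T(a,b)$ be the least number of queries with which a quantum algorithm finds a path, with probability at least $2/3$, in every maze with $C_0\le a$ and $C\le b$. There are absolute constants $a_0,c_1,c_2>0$ such that, for all $b\ge a\ge a_0$,}
\begin{equation}\label{main}
c_1\frac{\sqrt{ab}}{\log^2a}\;\le\; T(a,b)\;\le\; c_2\sqrt{ab}.
\end{equation}

The upper bound follows from (\ref{upper}) and Markov's inequality. The next four sections prove the lower bound.

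\section{A wide maze}
The hard maze is random. It has many wide layers, and the layer to which a star belongs is hidden. Quantum walks on layered graphs of this general kind were studied in \cite{hierarchical}. Let $m$ be a large integer, let $B\ge1$ be any integer, and set
\begin{equation}
L=2m+1,\quad n=m^{10},\quad k=\lceil 600\ln n\rceil,\quad
S=\Big\lfloor\frac{m^2}{20\ln m}\Big\rfloor,\quad p=\frac{kL}{2nB^2}.
\end{equation}
All asymptotic statements refer to $m\to\infty$ and are uniform in $B$.

Besides START and END there are $n$ inner stars. The spokes of an inner star are divided into $B$ \emph{bundles}. A bundle has $8k$ ordinary spokes, one spoke reserved for START and one reserved for END. START and END each have $nB$ spokes, one for every bundle.

Each inner star $v$ receives an independent uniform \emph{height} $h_v\in\{0,\ldots,2m\}$. Put $A(i,j)=1$ if $|i-j|=1$ or $i=j\in\{0,2m\}$, and $A(i,j)=0$ otherwise. This matrix is symmetric and has two ones in each row. Given the heights, we draw independent bits $x_e$, equal to $1$ with probability $p_e$. They are of two kinds.
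\begin{itemize}
\item A \emph{link} $e$ is a pair of bundles on different inner stars $u$ and $v$. For a link, $p_e=pA(h_u,h_v)$.
\item Each bundle of each inner star $v$ has two \emph{terminal} bits. The one for START has $p_e=\one[h_v=0]/(2B)$, and the one for END has $p_e=\one[h_v=2m]/(2B)$.
\end{itemize}
A bit equal to $1$ is a door. Within a bundle, the links with $x_e=1$ occupy the ordinary spokes in a fixed order. All unused spokes are dead ends.

We first check that there are enough spokes. Let $g_v$ be the number of links at $v$ with $x_e=1$, and let
\[
\mu_v=\E[g_v\,|\,h]=\frac{kL}{2n}\sum_{u\ne v}A(h_u,h_v).
\]
Independence gives $\E[\exp(g_v)\,|\,h]\le\exp(2\mu_v)$. Using $\exp(y)-1\le2y$ for $0\le y\le1$, we find
\[
\E\exp(g_v+\mu_v)\le\E\exp(3\mu_v)\le
\Big[1+\frac2L\Big(\exp\frac{3kL}{2n}-1\Big)\Big]^n\le\exp(6k).
\]
The quantity $\Lambda=\max_v(g_v+\mu_v)$ therefore satisfies $\E\exp(\Lambda)\le\exp(7k)$, so that
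\begin{equation}\label{Lambda}
\E\Lambda\le7k,\qquad \Pr[\Lambda>8k]\le\exp(-k).
\end{equation}
The expected number of terminal doors is $n/L$. Hence, with probability $1-o(1)$, the maze is well defined and
\begin{equation}\label{sizes}
\sum_vd_v\le10kn,\qquad \sum_vN_v\le12knB.
\end{equation}

Next we bound $R$. With probability $1-o(1)$, every layer, meaning the set of inner stars of a given height, has at least $n/(2L)$ members. Fix such heights, and consider the mean network, in which bit $e$ is a conductance $p_e$. Two stars in adjacent layers are joined by a total conductance $kL/(2n)$, and START is joined to each star of height $0$ by a conductance $1/2$. Spreading a unit flow evenly gives the following bounds on its energy:
\begin{itemize}
\item $4L/n$ from START or END to the uniform distribution on the neighbouring layer;
\item $8L/(kn)$ between the uniform distributions on adjacent layers;
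\item $4/k$ from one star to the uniform distribution on an adjacent layer.
\end{itemize}
Since $k\le L$, the mean network has resistance at most $16L^2/(kn)$ between START and END. Also, the two ends of any bit with $p_e>0$ are joined by a sum of at most three of these flows, each of energy at most $4/k$. The resistance between them is thus at most $36/k$.

We pass to the actual skeleton by the method of \cite{spielman}. The matrix Chernoff bound \cite{tropp} states that if independent positive semidefinite $q\times q$ matrices have norm at most $\rho$, and their means sum to the identity, then their sum has an eigenvalue below $1/2$ with probability at most $q\exp(-1/(8\rho))$. Let $\bar{\mathcal L}$ be the Laplacian of the mean network and $\mathcal L_e$ that of the single edge $e$, both restricted to the $n+1$ dimensions orthogonal to the constants. The matrices $x_e\bar{\mathcal L}^{-1/2}\mathcal L_e\bar{\mathcal L}^{-1/2}$ satisfy the hypotheses with $\rho=36/k$. With probability $1-o(1)$, then, the Laplacian of the skeleton is at least $\bar{\mathcal L}/2$. In that case the skeleton is connected and $R\le32L^2/(kn)$. Together with (\ref{sizes}), this shows that with probability $1-o(1)$
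\begin{equation}\label{commute}
C_0\le400L^2,\qquad C\le400L^2B.
\end{equation}

\section{One tree}
The part of the maze that an algorithm remembers will turn out to be a small forest. We begin with the functions of the heights on a single tree $\tau$.

Give one vertex of $\tau$ a uniform height and, moving outward, give each further vertex one of the two heights allowed by $A$, with equal probability. If $\kappa=\sqrt{L/2}\,A$, the resulting distribution has density $\prod_{uv\in\tau}\kappa(h_u,h_v)^2$ relative to the uniform one. It therefore does not depend on the starting vertex. Norms in this section are $L^2$ norms for this distribution.

Deleting a vertex $w$ splits $\tau$ into \emph{branches}, whose heights are independent given $h_w$. We call a function $\phi$ of the heights \emph{additive} if, for every $w$, its restriction to the event $h_w=m$ is a constant plus a sum of terms, each of which depends on only one branch at $w$. We take these terms to have mean zero given $h_w=m$. They are then orthogonal to each other and to the constant. Any partial sum, extended by zero outside the event $h_w=m$, thus has norm at most $\|\phi\|$. Let $\mathcal G_\tau$ be the space of additive functions. If $\tau$ is a single vertex, it contains every function. We need three properties of this space.

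The first concerns leaves. Let $\tau'$ be $\tau$ with a new leaf $u$. A function in $\mathcal G_\tau$, regarded as independent of $h_u$, lies in $\mathcal G_{\tau'}$. Indeed, its decompositions at the old vertices remain valid, and there is only one branch at $u$. Conversely, the conditional expectation over $h_u$ of a function in $\mathcal G_{\tau'}$ lies in $\mathcal G_\tau$. In the decomposition at any $w\in\tau$, this expectation changes only the term of the branch containing $u$, and turns it into a function of the rest of that branch, or into a constant. So \emph{adding a leaf and averaging over a leaf both preserve additivity exactly}.

For the other two properties, suppose that $\tau$ has at most $S$ vertices. Along a path in $\tau$ the height performs a simple random walk until it reaches $0$ or $2m$. The Azuma--Hoeffding maximal inequality gives, for all vertices $u$ and $w$,
\begin{equation}\label{eps}
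\Pr\big[h_u\in\{0,2m\}\,\big|\,h_w=m\big]\le2\exp\Big(-\frac{m^2}{2S}\Big)\le\epsilon^2,
\qquad \epsilon=\sqrt2\,m^{-5}.
\end{equation}

The second property concerns testing whether a vertex $u$ has height $0$. Let $\phi\in\mathcal G_\tau$, and root $\tau$ at $u$. For $w\ne u$, let $F_w$ be the event that $h_u=0$ and that $w$ is the first vertex of height $m$ on the path from $u$ to $w$. Let $c_w$ be the sum of the terms in the decomposition of $\phi$ at $w$ that belong to branches not containing $u$. It depends only on the strict descendants of $w$. Define
\begin{equation}
\tilde\phi=\one[h_u=0]\,\phi-\sum_{w\neq u}\one[F_w]\,c_w .
\end{equation}
Suppose that $F_w$ holds, and change the heights of the strict descendants of $w$. This changes neither $\phi-c_w$ nor the set of vertices $w'$ for which $F_{w'}$ holds. Nor does it change $c_{w'}$ for any other such $w'$, because $w$ and $w'$ have disjoint sets of descendants. Hence $\tilde\phi$ is unchanged.

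Now take any vertex $w$ with $h_w=m$. If $h_u\ne0$, which includes the case $w=u$, then $\tilde\phi=0$. If $h_u=0$, then $F_{w_0}$ holds for some $w_0$ on the path from $u$ to $w$, and the branches at $w$ not containing $u$ consist of strict descendants of $w_0$. In either case $\tilde\phi$ does not depend on those branches, and so $\tilde\phi\in\mathcal G_\tau$. Given $h_w=m$, the event $F_w$ is independent of $c_w$ and has probability at most $\epsilon^2$. Thus $\|\one[F_w]c_w\|\le\epsilon\|\phi\|$, and summing over $w$ gives
\begin{equation}\label{test}
\mathrm{dist}\big(\one[h_u=0]\,\phi,\ \mathcal G_\tau\big)\le S\epsilon\|\phi\|.
\end{equation}
By symmetry, the same holds with $2m$ in place of $0$.

The third property is that an additive function has little weight on trees that cross the maze. If $h_u=0$ and $h_v=2m$, then some $w$ strictly between $u$ and $v$ has height $m$. On the event $h_w=m$ write $\phi=\phi_1+\phi_2$, where $\phi_1$ is the term of the branch containing $u$. Given $h_w=m$, the function $\phi_1$ is independent of $h_v$, and $\phi_2$ is independent of $h_u$. By (\ref{eps}), each of $\one[h_w=m,\,h_v=2m]\phi_1$ and $\one[h_w=m,\,h_u=0]\phi_2$ has norm at most $\epsilon\|\phi\|$. Summing over $w$, we obtain
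\begin{equation}\label{ends}
\big\|\one[h_u=0,\ h_v=2m]\,\phi\big\|\le2S\epsilon\|\phi\|.
\end{equation}
Both (\ref{test}) and (\ref{ends}) are bounds on operator norms, so they remain true after taking a tensor product with any other Hilbert space.

\section{Many trees}
We now return to the maze, and give the algorithm a stronger oracle. A \emph{bundle query} takes a bundle $\beta$ and a binary string $z$ indexed by the bits at $\beta$, and applies the phase $\exp(i\pi H)$, where
\begin{equation}
H=\sum_{e\text{ at }\beta}z_ex_e .
\end{equation}
Placed between Hadamard gates, it reads all of the bits at $\beta$. An ordinary query can be simulated with four bundle queries: two to read the bundles at the two ends of a door, and two to erase them. If a bundle has too many doors, we let the simulation return a fixed arbitrary answer. It is therefore enough to bound the number $T$ of bundle queries. We regard each of them as an evolution under $H$ for a time $\pi$, with $\beta$ and $z$ read from a register of the algorithm. As usual, measurements are postponed to the end.

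Place $(h,x)$ in an additional register, with amplitudes equal to the square roots of the probabilities. This does not affect the output distribution. Since $H$ is diagonal in $(h,x)$, measuring this register at any time, even during a query, would yield the original distribution.

For each bit use the basis
\[
|\hat0\rangle=\sqrt{1-p_e}\,|0\rangle+\sqrt{p_e}\,|1\rangle,\qquad
|\hat1\rangle=-\sqrt{p_e}\,|0\rangle+\sqrt{1-p_e}\,|1\rangle ,
\]
which depends on $h$. Write $P_e=|\hat1\rangle\langle\hat1|$ and $\sigma_e=|\hat1\rangle\langle\hat0|$. Then
\begin{equation}\label{bit}
x_e=P_e+p_e(1-2P_e)+\sqrt{p_e(1-p_e)}\,(\sigma_e+\sigma_e^\dagger).
\end{equation}
The inequality $|\langle\hat1|\xi\rangle|^2\le2|\langle1|\xi\rangle|^2+2p_e|\langle0|\xi\rangle|^2$ also shows that
\begin{equation}\label{Pbound}
P_e\le2x_e+2p_e .
\end{equation}
From now on we work in this basis, and all operators on the heights act with the hatted labels held fixed. For each setting of those labels the state is a function of $h$, normed using the uniform distribution. Initially every bit is in $|\hat0\rangle$ and the function is the constant $1$.

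Call a link \emph{recorded} if $P_e=1$, and let $D$ be the multigraph of recorded links on the $n$ inner stars. Let $E_v$ be the projection that averages over $h_v$, and define
\begin{equation}
\Pi_v=1-E_v\prod_{\text{links }e\text{ at }v}(1-P_e),\qquad
\nu=\sum_v\Pi_v+\sum_{\text{links }e}P_e .
\end{equation}
The projections $\Pi_v$ and $P_e$ all commute. The operator $\nu$ measures the size of the record. It counts the recorded links, the stars that they touch, and the other stars on whose heights the state depends.

We define an orthogonal projection $G$ separately for each value of $D$. If $D$ has a cycle, which includes the case of two parallel links, then $G=0$. If $D$ is a forest, then $G$ projects onto the functions
\begin{equation}\label{good}
\phi(h)\prod_{e\in D}\kappa_e,\qquad \phi\in\bigotimes_{\tau}\mathcal G_\tau .
\end{equation}
Here $\kappa_e=\kappa(h_u,h_v)$ for a link between $u$ and $v$, and $\tau$ runs over the components of $D$, including single stars. The norm of (\ref{good}) equals the norm of $\phi$ for the tree distributions of the previous section. The terminal bits and the registers of the algorithm are unrestricted.

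The projection $G$ commutes with every $P_e$. It also commutes with every $\Pi_v$, since it imposes no condition on an isolated star. Finally, let
\begin{equation}
\chi(\nu)=\max(0,\,1-2\nu/S),\qquad Q=G\chi(\nu).
\end{equation}
The initial state $\psi$ satisfies $Q\psi=\psi$, and $Q$ commutes with everything that the algorithm does between queries. During a query, $(1-Q)\psi$ obeys the Schr\"odinger equation for $H$ with a source term of norm $\|[H,Q]\psi\|$. At the end of the algorithm we therefore have
\begin{equation}\label{duhamel}
\|(1-Q)\psi\|\le\pi T\,\sup\|[H,Q]\psi\|,
\end{equation}
where the supremum is over the states that actually occur during the queries.

\section{The number of queries}
To estimate the commutator, fix $z$ and a bundle $\beta$ on a star $v$. For a link $e$ at $\beta$, let $u$ denote the star at its other end, and write $A_e=A(h_u,h_v)$. There are $B$ such links for each $u$. Put $\gamma=\sqrt{2p(1-p)/L}$, so that $\sqrt{p_e(1-p_e)}=\gamma\kappa_e$, and define
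\begin{equation}
J=\gamma\sum_{\text{links}}z_e\kappa_e\sigma_e(1-\Pi_u),\qquad
K=\gamma\sum_{\text{links}}z_e\kappa_e\sigma_e\Pi_u .
\end{equation}
All sums are over bits at $\beta$. The operator $J$ records a link to a new star, and $K$ records a link to a star already counted by $\nu$. By (\ref{bit}), $H=H_0+H_1+H_2+H_3$, where
\begin{align}
H_0&=\sum_{\text{all bits}}z_eP_e+\frac{2p}{L}\sum_{\text{links}}z_e, \nonumber\\
H_1&=J+J^\dagger, \nonumber\\
H_2&=\sum_{\text{terminal bits}}z_eM_eY_e, \nonumber\\
H_3&=K+K^\dagger+p\sum_{\text{links}}z_e\Big(A_e-\frac2L\Big)-2p\sum_{\text{links}}z_eA_eP_e .
\end{align}
Here $M_e$ is $\one[h_v=0]$ or $\one[h_v=2m]$, and $Y_e$ is the value of $x_e-P_e$ when $p_e=1/(2B)$. It acts only on the qubit $e$, and has norm $(2B)^{-1/2}$. The term $H_0$ commutes with $Q$. We treat the other three in turn.

The term $H_1$ commutes with $G$. On a function of the form (\ref{good}), a summand of $J$ averages over the height of an isolated star $u$ and then attaches $u$ to $v$ as a leaf. A summand of $J^\dagger$ vanishes unless $u$ is a leaf attached by $e$. In that case it removes $e$ and replaces $\phi$ by $E_u(\kappa_e^2\phi)$, the conditional expectation over $h_u$. By the first property of additive functions, both $J$ and $J^\dagger$ preserve the range of $G$. Hence $[H_1,Q]=G[H_1,\chi]$.

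Since $E_u\kappa_e^2=1$, each $\kappa_e\sigma_e(1-\Pi_u)$ is a contraction, and its range has $P_e=1$. Let $P_\beta$ be the sum of $P_e$ over the links at $\beta$. There are fewer than $nB$ of them, and $\gamma^2nB\le k/B$. For any vector $\xi$, the Cauchy--Schwarz inequality gives
\[
\|J^\dagger\xi\|\le\gamma\sum_{\text{links}}\|P_e\xi\|\le\sqrt{k/B}\,\|P_\beta^{1/2}\xi\|.
\]
As $J$ raises $P_\beta$ by exactly one, taking adjoints on each eigenspace yields
\[
\|J\xi\|\le\sqrt{k/B}\,\|(P_\beta+1)^{1/2}\xi\|.
\]
The two parts $J\Pi_v$ and $J(1-\Pi_v)$ raise $\nu$ by exactly $2$ and $3$, respectively. The commutator of either part with $\chi$ is that part multiplied on the right by a function of $\nu$ bounded by $6/S$. Such a function commutes with $P_\beta$. Including the two adjoint terms, we get
\begin{equation}\label{H1}
\|[H_1,Q]\xi\|\le\frac{24}{S}\sqrt{\frac kB}\,\|(P_\beta+1)^{1/2}\xi\|.
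\end{equation}

For $H_2$, note that $Y_e$ commutes with $Q$ and that
\[
[M_e,Q]=[M_e,G]\chi+G[M_e,\chi].
\]
The operator $M_e$ does not change $D$, and on the range of $\chi$ every component of $D$ has at most $S$ stars. By (\ref{test}), the first term has norm at most $S\epsilon$, which is less than $1/S$ for large $m$. Only the parts $\Pi_vM_e(1-\Pi_v)$ and $(1-\Pi_v)M_e\Pi_v$ of $M_e$ change $\nu$, and they change it by one. The second term thus has norm at most $4/S$. There are two terminal bits at $\beta$, so
\begin{equation}\label{H2}
\|[H_2,Q]\|\le\frac{10}{S\sqrt{2B}} .
\end{equation}

The term $H_3$ is small because the maze is wide. Each of its summands involves one link and two stars, and so changes $\nu$ by at most $3$. If $\Theta$ is the projection onto $\nu\le S$, it follows that $\|[H_3,Q]\|\le2\|\Theta H_3\Theta\|$. Let $\xi$ and $\xi'$ be unit vectors in the range of $\Theta$, so that $\sum_u\|\Pi_u\xi\|^2\le S$, and likewise for $\xi'$.

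The summand of $K\xi$ labelled by $e$ has $e\in D$. At most $S$ summands therefore contribute to any one value of $D$ in the range of $\Theta$. Using $\gamma^2\kappa_e^2\le p$, we find
\[
\|\Theta K\xi\|^2\le S\,p\,B\sum_u\|\Pi_u\xi\|^2\le S^2pB .
\]
Next, the function $f_u=A(h_u,h_v)-2/L$ is bounded by $1$ and has mean zero over $h_u$. Hence $(1-\Pi_u)f_u(1-\Pi_u)=0$, and
\[
\sum_u|\langle\xi'|f_u|\xi\rangle|\le\sum_u\big(\|\Pi_u\xi\|+\|\Pi_u\xi'\|\big)\le2\sqrt{nS}.
\]
In $H_3$, the coefficient of each $f_u$ is at most $pB$. The last term of $H_3$ has norm at most $2pS$ on the range of $\Theta$. Inserting the values of the parameters gives
\begin{equation}\label{H3}
\|\Theta H_3\Theta\|\le2S\sqrt{pB}+2pB\sqrt{nS}+2pS=O\Big(\frac{k}{S\sqrt B}\Big).
\end{equation}

We can now let $\beta$ and $z$ be in superposition. Their different values give orthogonal contributions to $[H,Q]\psi$. By (\ref{Pbound}), $P_\beta\le2\Lambda$ for every $\beta$. The operator $\Lambda$ is diagonal in $(h,x)$, so its expectation in the actual state $\psi$ is always the classical one, which is at most $7k$ by (\ref{Lambda}). Combining (\ref{duhamel}) with (\ref{H1})--(\ref{H3}), we conclude that the final state satisfies
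\begin{equation}\label{close}
\|(1-Q)\psi\|=O\Big(\frac{Tk}{S\sqrt B}\Big).
\end{equation}

It remains to show that $Q\psi$ rarely yields a path. Fix an output whose inner stars are the distinct stars $v_0,\ldots,v_\ell$, and let $\xi$ be the component of $Q\psi$ with this output. Let $X_j$ be the projection onto some link between $v_{j-1}$ and $v_j$ having $x_e=1$, and let $Z_j$ be the projection onto some link between them being recorded. A correct output requires $h_{v_0}=0$, $h_{v_\ell}=2m$, and $X_j=1$ for all $j$. These conditions are all diagonal in $(h,x)$; let $X$ be the projection onto their conjunction. Write
\begin{equation}
\xi=Z_1\cdots Z_\ell\,\xi+\sum_{j=1}^{\ell}Z_1\cdots Z_{j-1}(1-Z_j)\,\xi .
\end{equation}
In the first term, $v_0$ and $v_\ell$ belong to the same recorded tree, which has at most $S$ stars. By (\ref{ends}), applying $X$ leaves a vector of norm at most $2S\epsilon\|\xi\|$. In the sum, the terms with $j>S$ vanish, because $\xi$ has fewer than $S/2$ recorded links. If none of the $B^2$ links between two stars is recorded, the probability that one of them is a door is at most $B^2p$. Thus $\|X_j(1-Z_j)\|\le B\sqrt p$, and
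\begin{equation}
\|X\xi\|\le\Big(2S\epsilon+S\sqrt{\frac{kL}{2n}}\Big)\|\xi\|=o(1)\,\|\xi\|.
\end{equation}
Different outputs are orthogonal. Together with (\ref{close}), this shows that the probability of outputting a path through the random maze is at most
\begin{equation}\label{success}
\Big[O\Big(\frac{Tk}{S\sqrt B}\Big)+o(1)\Big]^2 .
\end{equation}

Given $b\ge a\ge a_0$, take the largest $m$ with $400L^2\le a$, and take $B=\lfloor b/a\rfloor$. By (\ref{commute}), the maze has $C_0\le a$ and $C\le b$ with probability $1-o(1)$. An algorithm that works on all such mazes succeeds on the random one with probability at least $2/3-o(1)$. By (\ref{success}), it must use
\[
T=\Omega\Big(\frac{S\sqrt B}{k}\Big)=\Omega\Big(\frac{m^2\sqrt B}{\log^2m}\Big)=\Omega\Big(\frac{\sqrt{ab}}{\log^2a}\Big)
\]
queries. This completes the proof of (\ref{main}).

\section{Conclusion}
For mazes of stars with any pattern of connections, the worst-case quantum cost of finding a path is $\sqrt{CC_0}$, to within a factor $\log^2C_0$. The search for a door within a star can always be accelerated quadratically, but the random walk from star to star in general cannot. The lower bound applies equally to finding several paths or all of them. It is not explained by the length of the answer, since the Nash-Williams inequality \cite{lyons} shows that there is always a path with at most $\sqrt{C_0}$ doors.

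The result also holds for ordinary graphs given by adjacency lists. Give every spoke its own outer vertex, and represent a door by an edge between two outer vertices. This is a simple graph with commute time at most $9C$, and a query to its adjacency lists can be answered with $O(1)$ queries to the maze. Taking $a=b$ in (\ref{main}) shows that, on graphs with commute time at most $C$, finding a path requires $\Omega(C/\log^2C)$ quantum queries. A random walk finds one with $O(C)$ queries, and a quantum walk detects one with $O(\sqrt C)$ \cite{belovs}. Thus the question of whether finding can match detection \cite{jeffery,wesolowski} has a negative answer for the resistance bound in this model, and the gap is nearly as large as it could be.

The bound is a worst-case one, and particular mazes can be easier. In a chain, for example, the forward direction is known and no random walk is needed \cite{reitzner}. We have not determined whether the logarithmic factors in (\ref{main}) can be removed, or whether a similar gap occurs when the graph is given by its adjacency matrix.

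\end{document}
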